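# The Ising two-matrix model at all couplings: genus expansion and Painlevé I asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits, Hayford and Lee computed the leading term of the free energy of the quartic two-matrix model for couplings $t_c<t<0$, and conjectured a full genus expansion in that range. We prove the expansion, to all orders, for every $t\ne t_c$ in the closed upper half-plane. This includes all positive couplings and all couplings beyond the critical one. Away from the multicritical point, we also obtain the leading term at $t=t_c$ and a Painlevé I double scaling limit there.

## 1. Introduction

Fix $0<\tau<1$ and $H\in\mathbb R$. For $t\ge0$, consider the integral over $n\times n$ Hermitian matrices
$$
Z_n(\tau,t,H;N)=\iint \exp N\operatorname{tr}\Big(\tau XY-\frac{X^2+Y^2}2-\frac{te^{H}}4X^4-\frac{te^{-H}}4Y^4\Big)\,dX\,dY .
$$
As in [1], continue it analytically in $t$ to $\mathbb H=\{\operatorname{Im}t\ge0\}$. Statements for the lower half-plane follow by conjugation. Put
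$$
\mathcal F_N(t)=\frac1{N^2}\log\frac{Z_N(\tau,t,H;N)}{Z_N(\tau,0,0;N)},
$$
with the logarithm continued from $\mathcal F_N(0)=0$. By Wick's theorem [1, Appendix E.1], the formal Taylor series of $\mathcal F_N$ at $0$ is $\sum_gN^{-2g}F_g(t)$, where
$$
F_g(t)=\sum_{V\ge1}\frac1{V!}\Big(\frac{-t}{4(1-\tau^2)^2}\Big)^V\sum_{\text{maps}}\ \sum_{\text{spins}}\tau^{\mathrm{dis}}\,e^{H\cdot\mathrm{mag}}. \tag{1}
$$
The maps are connected, labelled and 4-regular, with $V$ vertices and genus $g$. Here $\mathrm{dis}$ counts edges joining unequal spins, and $\mathrm{mag}$ is the sum of the spins.

### Previous results

Kazakov and Boulatov [3] predicted $F_0$. The planar generating function was derived combinatorially by Bousquet-Mélou and Schaeffer [4]. Eynard, and Chekhov, Eynard and Orantin [5], computed the higher-genus terms of the formal model. For the actual integral, the best results I know are the following.

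* Duits, Hayford and Lee [1, Theorem 2.2] prove $\mathcal F_N(t)\to F_0(t)$ for $t_c<t<0$, where $t_c=t_c(\tau,H)$ is the critical coupling. They leave open the genus expansion and the expected Painlevé I behaviour at $t_c$ [1, Sections 2.4 and 7.2].
* The same authors [2] prove a scaling limit at the multicritical point $(\tau,t,H)=(\frac14,-\frac5{72},0)$, governed by the $(3,4)$ string equation.
* For $t>0$, Guionnet [6] studied the leading term variationally. Expansions to all orders are known for small positive coupling, by Maurel-Segala; see also Parraud and Schnelli [7].

For the one-matrix model, results like those below were obtained by Riemann–Hilbert methods [8].

### New results

Let $P=\cosh(H/2)$ and $Q=-\sinh(H/2)$, and define
$$
T(s)=\frac{P^2s}{(1-s)^2}-\frac{Q^2s}{(1+s)^2}-\tau^2\Big(s-\frac{s^3}3\Big),\qquad
m(s)=Q^2\Big|\frac{1-s}{1+s}\Big|^4+\tau^2|1-s|^4 .
$$
Terms containing $Q$ are omitted when $Q=0$. On $(-1,1)$, the function $m$ decreases, $m(0)<P^2$, and
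$$
T'(s)=\frac{1+s}{(1-s)^3}\big(P^2-m(s)\big).
$$
Thus $\{s\in(-1,1):m(s)<P^2\}=(s_c,1)$ with $-1\le s_c<0$, and $T'(s_c)=0$. We have $s_c=-1$ exactly when $H=0$ and $\tau\le\frac14$. Also $T''(s_c)>0$ unless $(\tau,H)=(\frac14,0)$. Set
$$
t_c=T(s_c)/3,\qquad \mathbb H^*=\mathbb H\setminus\{t_c\}.
$$
Let $s(t)$ be the solution of $T(s)=3t$ with $s(0)=0$, continued to $\mathbb H$ (Lemma 3). In the notation of [1], $\sigma=-s$ and $t_{\rm cr}=t_c$.

**Theorem A.** *Let $0<\tau<1$ and $H\in\mathbb R$. Each series $F_g$ converges near $0$ and continues analytically to a neighbourhood of $\mathbb H^*$. On every compact subset of $\mathbb H^*$, the function $Z_N(\tau,t,H;N)$ has no zeros for large $N$, and for every $G\ge0$, uniformly,*
$$
\mathcal F_N(t)=\sum_{g=0}^G\frac{F_g(t)}{N^{2g}}+O(N^{-2G-2}).
$$
*The first two coefficients are*
$$
F_0(t)=\int_0^1(1-\lambda)\log\frac{(1-\tau^2)\,s(\lambda t)}{3\lambda t}\,d\lambda,\qquad
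F_1(t)=-\frac1{12}\log\frac{s(1-s^2)T'(s)}{T(s)}\bigg|_{s=s(t)}. \tag{2}
$$

After an integration by parts, the formula for $F_0$ is that of [1]. Since $F_1$ diverges at $t_c$, that point cannot be included in Theorem A.

To describe what happens at $t_c$, let $y$ be the tritronquée solution of Painlevé I,
$$
y''=y^2-x,\qquad y(x)=\sqrt x+O(|x|^{-2})\quad(x\to\infty),
$$
where the asymptotics hold in closed subsectors of $-\frac{2\pi}5<\arg x<\frac{6\pi}5$ [9]. Costin, Huang and Tanveer [10, Theorem 1] proved, in a rotated and rescaled normalization, that $y$ has no poles in this sector or at $0$. In particular, it has none in $\mathbb H$.

Let $\nu=2$ if $H=0$ and $\tau<\frac14$, and $\nu=1$ otherwise. Put
$$
c_0=\frac{\nu|s_c|}3,\qquad c_2=\Big(\frac{c_0^2\,T''(s_c)}6\Big)^{1/5}.
$$

**Theorem B.** *Suppose $(\tau,H)\ne(\frac14,0)$. On every compact subset of $\mathbb H$, the function $Z_N(\tau,t,H;N)$ has no zeros for large $N$, and $\mathcal F_N\to F_0$ uniformly, together with two derivatives. Moreover, with $t=t_c+c_2(|t_c|/N)^{4/5}x$,*
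$$
N^2\frac{d^2}{dx^2}\Big[\mathcal F_N(t)-\tfrac12F_0''(t_c)(t-t_c)^2\Big]\longrightarrow-\frac\nu3\,y(x)
$$
*locally uniformly for $x\in\mathbb H$.*

So for $0<\tau<1$, the limit formula of [1] holds for all real $t$ and $H$, with the possible exception of the multicritical point. I make no claim at that single point.

### Method

We work directly with the discrete string equations of Mehta [11] and Boulatov–Kazakov [3]. We solve them for all indices at once when $\arg t\le\pi-\delta$, and identify the solution with the matrix integral. A finite propagation speed argument then reaches the negative axis, and a blow-up argument treats $t_c$.

Deriving expansions from such recurrences goes back to Máté, Nevai and Zaslavsky [12]. Recovering the free energy from a local formula for its second derivative follows Bleher and Its [13]. The Riemann–Hilbert analysis of [1, 2] is not used.

## 2. Exact identities

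Put $\mathcal Z_n(\varepsilon)=Z_n(\tau,\varepsilon,H;1)/Z_n(\tau,0,0;1)$ and $\mathcal Z_0=1$. Then $\mathcal F_N(t)=N^{-2}\log\mathcal Z_N(t/N)$. Rotating both matrices by $e^{-i\pi/8}$ gives an integral that converges, with all its $\varepsilon$-derivatives, on $\mathbb H$. Hence $\mathcal Z_n$ is smooth on $\mathbb H$, including at $0$.

Let $a=P+Q=e^{-H/2}$ and $b=P-Q=e^{H/2}$, and set
$$
W_\mu(x,y)=\tfrac a2x^2+\tfrac b2y^2-\tau xy+\tfrac\mu4(x^4+y^4).
$$
For $\varepsilon>0$, rescaling gives
$$
\mathcal Z_n(\mu\varepsilon)=\iint e^{-\operatorname{tr}W_\mu/\varepsilon}\Big/\iint e^{-\operatorname{tr}W_0/\varepsilon}.
$$
Let $\mathbb E_n$ denote expectation for the weight $e^{-\operatorname{tr}W_1/\varepsilon}$. Define $u_k=(R_k,\tilde R_k,\phi_k)$ by $u_k=0$ for $k\le0$ and, for $n\ge1$,
$$
\phi_n=\frac{n\varepsilon}{1-\tau^2}\frac{\mathcal Z_{n+1}\mathcal Z_{n-1}}{\mathcal Z_n^2},\quad
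\sum_{k<n}(R_k+R_{k+1})=\mathbb E_n\operatorname{tr}X^2,\quad
\sum_{k<n}(\tilde R_k+\tilde R_{k+1})=\mathbb E_n\operatorname{tr}Y^2. \tag{3}
$$
Each integral involved is a power of $\varepsilon$ times an entire function of $\varepsilon^{-1/2}$. Thus $u_k$ continues meromorphically to a neighbourhood of $\mathbb H\setminus\{0\}$.

Write $z_k=\max(k,0)\,\varepsilon$ and $\mathbf e=(0,0,1)$, and put
$$
A_k=a+R_{k-1}+R_k+R_{k+1},\qquad B_k=b+\tilde R_{k-1}+\tilde R_k+\tilde R_{k+1}.
$$
Define a map on sequences by
$$
E(u)_k=\begin{pmatrix}R_k-\phi_kB_k\\ \tilde R_k-\phi_kA_k\\ \phi_k\big[A_kB_k-\tau^2+\tau^2(\phi_{k-2}\phi_{k-1}+\phi_{k-1}\phi_{k+1}+\phi_{k+1}\phi_{k+2})\big]\end{pmatrix}.
$$

**Lemma 1.** *There are an integer $r$ and a polynomial $\Psi$ with the following properties.*

*(a) $E(u)_k=z_k\mathbf e$ for all $k\in\mathbb Z$.*

*(b) If $|\varepsilon|\le1$ and $|u_j|\le C_1$ for $|j-k|\le r$, then $|\varepsilon^2\partial_\varepsilon u_k|\le C_2$, where $C_2$ is independent of $k$ and $\varepsilon$.*

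*(c) For $n\ge r$, we have $\varepsilon^4\partial_\varepsilon^2\log\mathcal Z_n=\Psi(u_{n-r},\dots,u_{n+r})$. In particular, $\mathcal Z_n(\varepsilon)\neq0$ if these entries are finite.*

*Proof.* We derive identities for $\varepsilon>0$; they then continue meromorphically. Let
$$
\langle f,g\rangle=\iint_{\mathbb R^2}f(x)g(y)e^{-W_\mu/\varepsilon}\,dx\,dy .
$$
By the Itzykson–Zuber formula [11], the matrix integral equals $\det(\langle x^j,y^k\rangle)_{0\le j,k<n}$ times a positive factor independent of $a,b,\mu$. So there are monic polynomials with $\langle p_j,q_k\rangle=\mathsf h_k\delta_{jk}$ and $\mathsf h_k>0$.

At $\mu=1$, put $\mathsf X_{jk}=\langle xp_j,q_k\rangle/\mathsf h_k$ and $\mathsf Y_{jk}=\langle p_j,yq_k\rangle/\mathsf h_k$. Integration by parts in $x$ gives
$$
(a\mathsf X+\mathsf X^3-\tau\mathsf Y)_{jk}=\begin{cases}0,&k\ge j,\\ j\varepsilon,&k=j-1.\end{cases} \tag{4}
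$$
This identity, its counterpart in $y$, and parity give
$$
xp_k=p_{k+1}+R_kp_{k-1}+S_kp_{k-3},\qquad yq_k=q_{k+1}+\tilde R_kq_{k-1}+\tilde S_kq_{k-3}.
$$
The notation agrees with (3), since differentiating the determinant in $a$ gives $\mathbb E_n\operatorname{tr}X^2=\sum_{k<n}(\mathsf X^2)_{kk}$, and likewise for $Y$. Also $\mathsf h_k/\mathsf h_{k-1}=\tau\phi_k$, because the Gaussian value of this ratio is $\tau k\varepsilon/(1-\tau^2)$.

The entries $(k-1,k)$ and $(k-3,k)$ of (4) give $\tilde R_k=\phi_kA_k$ and $\tilde S_k=\tau^2\phi_k\phi_{k-1}\phi_{k-2}$. Symmetrically, $R_k=\phi_kB_k$ and $S_k=\tilde S_k$. The entry $(k,k-1)$ reads
$$
R_kA_k+S_k+S_{k+1}+S_{k+2}-\tau^2\phi_k=k\varepsilon .
$$
This proves (a). The nonzero entries of $\mathsf Y$ are $\mathsf Y_{k,k-1}=\tau\phi_k$, $\mathsf Y_{k-1,k}=A_k/\tau$ and $\mathsf Y_{k-3,k}=1/\tau$. Thus $\mathsf X$ and $\mathsf Y$ are banded, with entries polynomial in nearby $u_j$.

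For general $\mu$, the recurrence data are $\mu^{-1}u_k(\mu\varepsilon)$. Their $\mu$-derivative at $1$ is $\dot u_k=\varepsilon\partial_\varepsilon u_k-u_k$. Put $\mathsf W=(\mathsf X^4+\mathsf Y^4)/4$. Differentiating the biorthogonality relations gives $\varepsilon\dot{\mathsf h}_k=-\mathsf h_k\mathsf W_{kk}$ and $\varepsilon\dot p_k=\sum_{j<k}\mathsf W_{kj}p_j$. Since $R_k=[x^{k-2}]p_k-[x^{k-1}]p_{k+1}$, we obtain
$$
\varepsilon\dot\phi_k=\phi_k(\mathsf W_{k-1,k-1}-\mathsf W_{kk}),\qquad \varepsilon\dot R_k=\mathsf W_{k,k-2}-\mathsf W_{k+1,k-1}.
$$
With the symmetric formula for $\tilde R_k$, this proves (b).

Finally, differentiate $\log\det(\langle p_j,q_k\rangle)_{j,k<n}$ twice in $\mu$, keeping the polynomials frozen at $\mu=1$. The result is
$$
\varepsilon^4\partial_\varepsilon^2\log\mathcal Z_n=\frac1{16}\sum_{j<n\le k}\Big[(\mathsf X^4)_{jk}(\mathsf X^4)_{kj}+2(\mathsf X^4)_{jk}(\mathsf Y^4)_{kj}+(\mathsf Y^4)_{jk}(\mathsf Y^4)_{kj}\Big].
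$$
Only indices within a bounded distance of $n$ contribute. A zero of $\mathcal Z_n$ would give a double pole on the left. This proves (c). ∎

## 3. The planar solution

Set
$$
A=\frac P{1-s}+\frac Q{1+s},\qquad B=\frac P{1-s}-\frac Q{1+s},\qquad \mathbf U(s)=\frac s3\,(B,A,1).
$$
The constant sequence $\mathbf U(s)$ has $A_k=A$, $B_k=B$ and $E(\mathbf U(s))=\frac13T(s)\mathbf e$. The linearization of $E$ at this sequence acts on the Fourier mode $e^{ik\vartheta}$ by the matrix
$$
M(s,\gamma)=\begin{pmatrix}1&-w&-B\\-w&1&-A\\ wB&wA&AB-\tau^2(1-w^2)\end{pmatrix},\qquad w=\gamma s,\quad \gamma=\frac{1+2\cos\vartheta}3\in[-\tfrac13,1].
$$
Its determinant is
$$
D(s,\gamma)=(A+wB)(B+wA)-\tau^2(1-w^2)^2=\frac{(1+w)^2}{(1-s)^2}\big(P^2-Q^2\alpha^2-\tau^2\beta^2\big), \tag{5}
$$
where
$$
\beta=(1-s)(1-w),\qquad \alpha=\frac{\beta}{(1+s)(1+w)} .
$$
In particular, $D(s,1)=(1-s^2)T'(s)$. Let $\mathcal G=\{|s|<1:m(s)<P^2\}$. In this section we also allow $\tau=0$.

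**Lemma 2.** *$D(s,\gamma)\ne0$ for all $s\in\mathcal G$ and $\gamma\in[-\frac13,1]$.*

*Proof.* If $w\in\mathcal G$, then Cauchy–Schwarz gives
$$
|Q^2\alpha^2+\tau^2\beta^2|\le\sqrt{m(s)m(w)}<P^2,
$$
and we are done.

Suppose $0\le\gamma\le1$. We have
$$
\Big|\frac{1-w}{1+w}\Big|^2=\frac{1-\chi}{1+\chi},\qquad \chi=\frac{2\gamma\operatorname{Re}s}{1+\gamma^2|s|^2},
$$
and $\gamma/(1+\gamma^2|s|^2)$ is increasing and concave on $[0,1]$. Hence $m(\gamma s)$ is nondecreasing in $\gamma$ if $\operatorname{Re}s\le0$, and convex in $\gamma$ if $\operatorname{Re}s\ge0$. In both cases $m(w)\le\max(m(0),m(s))$, so $w\in\mathcal G$.

Now suppose $\gamma<0$. If $s\le0$ is real, then $w\in[0,1)\subset\mathcal G$. If $s>0$ is real, then $0<\alpha,\beta\le1$, and we use $Q^2+\tau^2<P^2$.

By conjugation, it remains to treat $\operatorname{Im}s>0$. Then
$$
\arg\alpha=-\arctan\frac{2\operatorname{Im}s}{1-|s|^2}+\arctan\frac{2|\gamma|\operatorname{Im}s}{1-\gamma^2|s|^2}\in(-\tfrac\pi2,0).
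$$
The arguments of $1-s$ and $1-w$ have opposite signs, so $|\arg\beta|<\frac\pi2$. Because $|\gamma|\le\frac13$,
$$
\operatorname{Im}\beta=-\big(1-|\gamma|(1-2\operatorname{Re}s)\big)\operatorname{Im}s<0 .
$$
Thus $\alpha^2$ and $\beta^2$ both have negative imaginary part, and $Q^2\alpha^2+\tau^2\beta^2\ne P^2$. ∎

**Lemma 3.** *For $\operatorname{Im}z>0$, the equation $T(s)=3z$ has exactly one root $s(z)$ in the open upper half-disc, and this root lies in $\mathcal G$. The function $s$ extends continuously to $\mathbb H$, with $s(z)\in[s_c,1)$ for $z\ge t_c$. If $\tau>0$, then $s(\mathbb H^*)\subset\mathcal G$ and $s$ is holomorphic near $\mathbb H^*$.*

*Proof.* Direct calculation gives
$$
\operatorname{Im}T(s)=\frac{(1-|s|^2)\operatorname{Im}s}{|1-s|^4}\big(P^2-m(s)\big)-\frac43\tau^2(\operatorname{Im}s)^3. \tag{6}
$$
So $O=\{|s|<1,\ \operatorname{Im}s>0,\ \operatorname{Im}T>0\}$ lies in $\mathcal G$. If $Q\ne0$, then $-1\notin\overline{\mathcal G}$. By (6), $T$ is therefore finite and real on $\partial O\setminus\{1\}$, while $T(s)\sim P^2/(1-s)^2$ at $1$.

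Hence $T$ maps $O$ properly to the open upper half-plane. A large point on the positive imaginary axis has exactly one preimage in $O$, so the map is biholomorphic.

At a real point $z$, the cluster set of $s$ is connected and finite, so it is a single point. For $z>t_c$ it is the root in $(s_c,1)$, since $T'>0$ there.

For $z<t_c$ and $\tau>0$, the limit cannot be real, because a real limit lies in $[s_c,1)$, where $T\ge3t_c$. Equation (6) with $\operatorname{Im}T=0$ then forces $|s|<1$ and $m(s)<P^2$. Finally, $T'\ne0$ on $\mathcal G$ by Lemma 2, which gives holomorphy. ∎

From now on, write $U(z)=\mathbf U(s(z))$ and $\varepsilon=he^{i\theta}$, with $h>0$ and $0\le\theta\le\pi$.

## 4. Solving the string equations in a sector

We use the standard method of freezing coefficients.

**Lemma 4.** *For every $C_0$ there are $\eta,c,C>0$ with the following property. Let $(Lv)_k=\sum_{|j|\le2}L_{k,j}v_{k+j}$ act on sequences $\mathbb Z\to\mathbb C^3$. Suppose that, for all $k,j$ and real $\vartheta$,*
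$$
\|L_{k,j}\|\le C_0,\qquad \Big\|\Big(\sum_jL_{k,j}e^{ij\vartheta}\Big)^{-1}\Big\|\le C_0,\qquad \|L_{k+1,j}-L_{k,j}\|\le\eta .
$$
*Then $L$ is invertible on $\ell^\infty$, and every sequence $v$ of polynomial growth satisfies*
$$
|v_k|\le C\sup_je^{-c|j-k|}\,|(Lv)_j| .
$$

*Proof.* The inverse symbols are uniformly bounded and analytic in a fixed strip. Their Fourier coefficients therefore satisfy $\|G_{k,j}\|\le Ce^{-c'|j|}$ and $\|G_{k+1,j}-G_{k,j}\|\le C\eta e^{-c'|j|}$.

The operator $(Gv)_k=\sum_jG_{k,j}v_{k+j}$ satisfies $GL=I+O(\eta)$ and $LG=I+O(\eta)$ on $\ell^\infty$. So for small $\eta$, the operator $L$ has a uniformly bounded inverse. Conjugating $L$ by the weight $e^{-c|\cdot-k|}$ changes it by $O(c)$ in norm. Taking $c$ small gives the estimate. ∎

**Proposition 5.** *Let $\delta>0$. For all sufficiently small $h$ and all $0\le\theta\le\pi-\delta$, every $u_k$ is finite, and*
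$$
|u_k-U(z_k)|\le Ch(1+|z_k|)^{1/2}\qquad(k\in\mathbb Z).
$$

*Proof.* In this proof, replace $\tau$ by a variable $\tau'\in[0,\tau]$.

*Step 1: construction of a solution.* On the sector $0\le\arg z\le\pi-\delta$, including $0$, the root $s$ is simple and is characterized as in Lemma 3. It is therefore jointly continuous in $(z,\tau')$.

On $\mathcal G$ we have $|T(s)|\le C|1-s|^{-2}$. Consequently, as $z\to\infty$, uniformly in $\tau'$ and $\gamma$,
$$
s\to1,\qquad A\sim B\sim\sqrt{3z},\qquad D\sim3z(1+\gamma)^2,\qquad U'(z)=O(|z|^{-1/2}). \tag{7}
$$

Let $\omega_k=(1+|z_k|)^{1/2}$. Give the three unknowns the weights $(\omega_k,\omega_k,1)$ and the three equations the weights $(\omega_k,\omega_k,\omega_k^2)$. Use supremum norms after dividing by these weights. Then $E$ is a polynomial map of Banach spaces, and its second derivative is uniformly bounded on bounded sets.

The sequence $\bar u_k=U(z_k)$ is bounded in this norm. Since $U'$ is bounded, $E(\bar u)-(z_k\mathbf e)_k$ has norm $O(h)$.

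In the weighted coordinates, the coefficients of $E'(\bar u)$ are bounded and change by $O(h)$ from one row to the next. The symbol of row $k$ has determinant $D(s(z_k),\gamma)/\omega_k^2+O(h)$. By Lemma 2 and (7), this is bounded away from zero. Lemma 4 now bounds $E'(\bar u)^{-1}$ uniformly.

The contraction principle gives a solution $v$ of $E(v)_k=z_k\mathbf e$ with $\|v-\bar u\|=O(h)$. It is unique in a ball of fixed radius about $\bar u$.

The norms are equivalent for nearby $\varepsilon$, and $\bar u$ depends continuously on $(\varepsilon,\tau')$ by (7). So the analytic implicit function theorem shows that $v$ is analytic in $(\varepsilon,\tau')$ as a Banach-space-valued function. By uniqueness, it is real when $\varepsilon>0$.

For $k\le0$, the bracket in the third equation equals $1-\tau'^2+O(h)\ne0$. Hence $v_k=0$ for $k\le0$.

It remains to prove $u=v$. Fix a small $\varepsilon>0$. By (3), each $u_k$ is real-analytic in $\tau'\in(-1,1)$, so Lemma 1(a) also holds at $\tau'=0$.

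*Step 2: equality at $\tau'=0$.* Here the matrices are independent. By (3), the $R_k$ are the recurrence coefficients of the orthogonal polynomials for $e^{-(ax^2/2+x^4/4)/\varepsilon}$, so $R_k\ge0$. The equations give $R_kA_k=z_k$, and thus $R_k\le\sqrt{z_k}$.

The planar value satisfies $A^2=aA+3z\ge a^2+3z$. For small $h$, the corresponding quantity for $v$ therefore satisfies $A_k^v\ge\sqrt{2z_k}$.

The difference $d_k=R_k-R_k^v$ obeys $(A_k^v+R_k)d_k=-R_k(d_{k-1}+d_{k+1})$. It follows that
$$
|d_k|\le\frac{|d_{k-1}|+|d_{k+1}|}{1+\sqrt2}.
$$
Since $2/(1+\sqrt2)<1$ and $d$ grows at most polynomially, iteration gives $d=0$. The same argument applies to $\tilde R$, and then $\phi_k=R_k/B_k$ agrees too.

*Step 3: equality for all parameters.* Each Taylor coefficient of $u_k$ at $\tau'=0$ grows at most polynomially in $k$. To see this, note that derivatives of the logarithms of the matrix integrals, and of the expectations in (3), are joint cumulants of $\operatorname{tr}XY/\varepsilon$, $\operatorname{tr}X^2$ and $\operatorname{tr}Y^2$. At $\tau'=0$, radial integration by parts gives
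$$
\mathbb E_n(\operatorname{tr}X^2)^{j+1}\le\frac\varepsilon a(n^2+2j)\,\mathbb E_n(\operatorname{tr}X^2)^j,
$$
and likewise for $Y$. Also $2|\operatorname{tr}XY|\le\operatorname{tr}X^2+\operatorname{tr}Y^2$. So each cumulant grows polynomially, and $\phi_k|_{\tau'=0}$ is bounded by Step 2. This proves the assertion for $u$. The Taylor coefficients of $v$ grow polynomially by Step 1.

Suppose the Taylor series of $u-v$ in $\tau'$ had a first nonzero coefficient $d=(d_k)$. Then $E'(v)d=0$ at $\tau'=0$, and Lemma 4 in the weighted coordinates gives $d=0$, a contradiction.

Analytic continuation, first in $\tau'$ and then in $\varepsilon$, gives $u=v$ throughout the sector. ∎

## 5. Reaching the negative axis

From now on, $\tau>0$ is fixed.

### The formal solution

Substitute $\sum_j\varepsilon^jU_j(z+l\varepsilon)$ for $u_{k+l}$ in $E(u)_k=z\mathbf e$, with $U_0=U$. At order $\varepsilon^j$, the equation expresses $M(s(z),1)U_j$ through the lower coefficients and their derivatives. By Lemmas 2 and 3, this determines functions $U_j$ holomorphic near $\mathbb H^*$. The equations are invariant under reflection of the index, so $U_j=0$ for odd $j$.

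At $z=0$, the bracket in the third equation is an invertible formal series. Hence $U_j(0)=0$ for every $j$. Put
$$
v^{(p)}_k=\sum_{j\le p}\varepsilon^jU_j(z_k).
$$
This sequence vanishes for $k\le0$ and solves those equations exactly. In the equations with $k\ge1$, a negative index occurs only in the product $\phi_{-1}\phi_0=0$. So Taylor's theorem gives
$$
E(v^{(p)})_k=z_k\mathbf e+O(h^{p+1})
$$
uniformly for $z_k$ in compact subsets of $\mathbb H^*$.

### A local estimate

Call an integer interval $J$ *$\rho$-good* if $|u_k-U(z_k)|\le\rho$ for all $k\in J$.

**Lemma 6.** *For each compact $K\subset\mathbb H^*$ there are $\rho,c>0$ with the following property. If $J$ is $\rho$-good and $z_k\in K$ for $k\in J$, then for every $p$ and sufficiently small $h$,*
$$
|u_k-v_k^{(p)}|\le C_p\big(h^{p+1}+e^{-c\operatorname{dist}(k,\mathbb Z\setminus J)}\big)\qquad(k\in J).
$$

*Proof.* Let $d=u-v^{(p)}$ on $J$ and $d=0$ elsewhere. When $[k-2,k+2]\subset J$, write $E(u)_k-E(v^{(p)})_k=(Ld)_k$ by averaging $E'$ along the segment from $v^{(p)}$ to $u$. These rows are within $O(\rho+h)$ of the linearization at the constant sequence $U(z_k)$.

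Define every other row of $L$ as the linearization at $U(z_{k'})$, where $k'\in J$ is nearest to $k$. By Lemma 2, Lemma 4 applies when $\rho$ and $h$ are small. The sequence $Ld$ is $O(h^{p+1})$ on the first kind of row and bounded on the second. The estimate follows. ∎

**Proposition 7.** *For every compact $K\subset\mathbb H^*$ and every $p$, if $h$ is sufficiently small and $z_k\in K$, then $u_k$ is finite and, uniformly,*
$$
u_k=v_k^{(p)}+O(h^{p+1}).
$$

*Proof.* For $\theta$ bounded away from $\pi$, combine Proposition 5 with Lemma 6. Since $t_c\notin K$, it remains to treat $\theta$ near $\pi$, with $kh$ bounded above and bounded away from $|t_c|$.

Let $I=(-\infty,r_1]$ or $I=[r_2,r_3]$, where $0<r_1<|t_c|<r_2<r_3$. Take $\rho$ from Lemma 6 for the compact set
$$
\{\max(x,0)e^{i\theta}:x\in I,\ 0\le\theta\le\pi\}\subset\mathbb H^*.
$$
Fix a small $l>0$. Consider intervals $J$ obtained from $\{k:kh\in I\}$ by deleting between $l/(4h)$ and $l/h$ sites at each finite end. We claim that there are $\rho_1\in(0,\rho)$, $k_*\in\mathbb N$ and $c_*>0$, independent of $\theta$ and of small $h$, with the following properties.

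1. If $J$ is $\rho_1$-good, then its enlargement by $r$ sites at each finite end is $\rho$-good.
2. If $J$ is $\rho$-good, then deleting $k_*$ sites at each finite end makes it $\rho_1/2$-good.
3. If $J$ is $\rho_1/2$-good at angle $\theta$, then it is $\rho_1$-good at all angles in $[\theta,\theta+c_*h]\cap[0,\pi]$.

For (1), use the equations as a recurrence. The first two equations at $k$ and the third at $k-1$ express $u_{k+1}$ as a rational function of $u_{k-3},\dots,u_k$ and $z_{k-1}$, with denominator $\tau^2\phi_k\phi_{k-1}$. Near a finite end of $J$, the planar value $s(z_k)/3$ is bounded away from zero. The sequence $U(z_k)$ satisfies the same recurrence up to $O(h)$. Therefore
$$
|u_{k+1}-U(z_{k+1})|\le C\Big(h+\max_{k-3\le j\le k}|u_j-U(z_j)|\Big)
$$
whenever the maximum is small. Iterate this $r$ times, and argue symmetrically at a left end.

Property (2) is Lemma 6 with $p=0$.

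For (3), as long as $J$ is $\rho_1$-good, property (1) and Lemma 1(b) give $|\partial_\theta(u_k-U(z_k))|\le C/h$ on $J$. Only finitely many of these differences are nonzero, so their maximum is continuous in $\theta$. It takes an angle at least $\rho_1h/(2C)$ for this maximum to grow from $\rho_1/2$ to $\rho_1$.

Now choose $0<\delta<c_*l/(4k_*)$. Start with the interval obtained by deleting $\lceil l/(2h)\rceil$ sites at each finite end. By Proposition 5, it is $\rho_1/2$-good at $\theta=\pi-\delta$ when $h$ is small. Apply (3) and (2) alternately. We reach $\theta=\pi$ in at most $\delta/(c_*h)+1$ steps, losing at most $l/(4h)+k_*$ further sites at each finite end.

Thus $\{k:kh\in I,\ \operatorname{dist}(kh,\partial I)\ge l\}$ is $\rho$-good for all $\theta\in[\pi-\delta,\pi]$. Lemma 6 gives the expansion when $kh\in I$ and $\operatorname{dist}(kh,\partial I)\ge2l$. Since $I$ and $l$ were arbitrary, the proposition follows. ∎

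## 6. Proof of Theorem A

Enlarge the given compact set to $K=\{t\in\mathbb H:|t|\le1/\eta,\ |t-t_c|\ge\eta\}$ with $\eta$ small. This set is simply connected and contains $0$.

Put $\varepsilon=t/N$. Lemma 1(c) and Proposition 7 show that $Z_N\ne0$ on $K$ for large $N$. They also give, for $p\ge3$,
$$
\mathcal F_N''(t)=t^{-4}\Psi(u_{N-r},\dots,u_{N+r})=\sum_{j\le p}N^{-j}t^{j-4}\Psi_j(t)+O(N^{-p-1}|t|^{p-3}), \tag{8}
$$
where the $\Psi_j$ are holomorphic near $\mathbb H^*$ and $\Psi_0=\Psi(U,\dots,U)$.

Estimate (8) requires only that $N\ge r$ and that $|t|/N$ be small. We may therefore fix $N$ and let $t\to0$. Comparison with Wick's theorem gives the identity of formal Laurent series in $t$
$$
\sum_jN^{-j}t^{j-4}\Psi_j(t)=\sum_gN^{-2g}F_g''(t).
$$
On both sides, each coefficient is a polynomial in $1/N$, and the identity holds for all $N\ge r$. Hence $\Psi_j=0$ for odd $j$, and $F_g''=t^{2g-4}\Psi_{2g}$. This proves the convergence and analytic continuation of the series (1).

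Integrate (8) twice within $K$, using $\mathcal F_N(0)=0$ and $\mathcal F_N'(0)=F_0'(0)+N^{-2}F_1'(0)$. This proves the expansion.

It remains to prove (2). Write $U=(R,\tilde R,\phi)$, and let $\phi^{(2)}$ be the last component of $U_2$. Insert the expansion into the first formula of (3), with $z=n\varepsilon>0$. Orders $\varepsilon^0$ and $\varepsilon^2$ give
$$
(z^2F_0)''=\log\frac{(1-\tau^2)\phi}z,\qquad F_1''+\frac1{12}\Big(\log\frac\phi z\Big)''=\frac{\phi^{(2)}}\phi. \tag{9}
$$
Since $\phi=s/3$, the first identity integrates to the formula for $F_0$.

At order $\varepsilon^2$, the string equations read
$$
M(s,1)U_2=\phi\,\big(\tilde R'',\ R'',\ -BR''-A\tilde R''-\tau^2(6\phi\phi''+3\phi'^2)\big).
$$
From $M(s,1)U'=\mathbf e$ we get $R'=s\tilde R'+B\phi'$ and $\tilde R'=sR'+A\phi'$. The same equation shows that the last row of $M(s,1)^{-1}$ is $(-sR',-s\tilde R',\phi')$. Therefore $\phi^{(2)}/\phi=-\Xi'$, where
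$$
\Xi=\frac{R'^2+\tilde R'^2}2+3\tau^2\phi\phi'^2=\frac{s'^2}9\Big[\frac{P^2}{(1-s)^4}+\frac{Q^2}{(1+s)^4}+\tau^2s\Big].
$$
The bracket equals $\partial_sD(s,1)/(4(1-s^2))$, and $s'=3(1-s^2)/D(s,1)$. Hence $\Xi=\frac1{12}(\log D(s(z),1))'$.

By (9), the two sides of the formula for $F_1$ differ by an affine function. Both vanish at $0$. Both have derivative $-\cosh H/(2(1-\tau^2)^2)$ there, by (1) and by $T(s)=(1-\tau^2)s+2s^2\cosh H+O(s^3)$. So they are equal. ∎

## 7. Proof of Theorem B

Assume $(\tau,H)\ne(\frac14,0)$. Write
$$
T_2=T''(s_c)>0,\qquad U_c=\mathbf U(s_c),\qquad \mathbf v=\mathbf U'(s_c),\qquad c_1=(6c_2/T_2)^{1/2}.
$$
Then $c_1c_2^2=c_0$.

### 7.1 A positivity property of $y$

**Lemma 8.** *There are $\varphi\in(0,\frac\pi2)$ and $c>0$ such that $\operatorname{Re}(e^{-i\varphi}y(x))\ge c(1+|x|)^{1/2}$ on $\mathbb H$.*

*Proof.* By the asymptotics of $y$ and compactness, it suffices to prove $\operatorname{Im}y>0$ on $\mathbb H$. For $\eta\ge0$, the function $f_\eta(\xi)=\operatorname{Im}y(\xi+i\eta)$ satisfies
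$$
f_\eta''=2(\operatorname{Re}y)f_\eta-\eta,\qquad f_\eta(-\infty)=+\infty,\qquad f_\eta(+\infty)=0.
$$

If $f_\eta\ge0$, then $f_\eta>0$. Indeed, at a zero we would have $f_\eta'=0$ and $0\le f_\eta''=-\eta$. Then $\eta=0$ and $f_\eta\equiv0$, which is impossible.

If $f_\eta$ takes a negative value, then it has a negative minimum, at which $\operatorname{Re}y\le0$. By the asymptotics, all such points $\xi+i\eta$ lie in a fixed bounded set.

Suppose such heights $\eta$ exist, and let $\eta_0$ be their supremum. Then $f_{\eta_0}\ge0$ by continuity from above, while $f_{\eta_0}$ has a zero by compactness. This contradicts the preceding observation. ∎

### 7.2 The linearization at the critical point

If $\nu=2$, then $H=0$ and $R_k=\tilde R_k$ by symmetry. In that case, identify these two unknowns and discard the second equation. The symbol becomes a $2\times2$ matrix with determinant $D/(1+w)$.

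Let $\chi$ be the cofactor of the last diagonal entry of the symbol. Thus $\chi=1-w^2$ if $\nu=1$, and $\chi=1-w$ if $\nu=2$. It is nonzero at $s=s_c$ for all $\gamma\in[-\frac13,1]$. In both cases the determinant equals $\chi\cdot(1-w^2)\Theta(s,w)$, where
$$
\Theta(s,w)=\frac{P^2}{(1-s)^2(1-w)^2}-\frac{Q^2}{(1+s)^2(1+w)^2}-\tau^2,\qquad T'(s)=(1-s^2)\Theta(s,s).
$$

The sign of $\Theta(s_c,w)$ is that of $P^2-Q^2\alpha^2-\tau^2\beta^2$. This expression increases strictly with $w$ and is nonnegative at $w=s_c$. So $(1-w^2)\Theta(s_c,w)$ vanishes only at $\gamma=1$. Its $w$-derivative there is $\nu T_2/2$. For $\nu=1$, this follows from $\Theta(s_c,s_c)=0$ and the symmetry of $\Theta$. For $\nu=2$, it follows from $s_c=-1$.

The linearization of $E$ at $U_c$ is a matrix polynomial $\mathsf M(\Delta)$ in the discrete Laplacian $\Delta$, obtained by putting $w=s_c(1+\Delta/3)$. We have shown that
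$$
\det\mathsf M(\Delta)=\Delta\,q(\Delta),\qquad q\ne0\text{ on }[-4,0]. \tag{10}
$$
The kernel of $\mathsf M(0)$ is spanned by $\mathbf v$, whose last component is $\frac13$. Let $\ell$ be the left null vector with $\ell\mathbf e=1$. Then $\operatorname{adj}\mathsf M(0)=3\chi\,\mathbf v\ell$. Jacobi's formula, and two differentiations of $E(\mathbf U(s))=\frac13T(s)\mathbf e$, give respectively
$$
\ell\,\mathsf M'(0)\mathbf v=-\frac{c_0T_2}6,\qquad \ell\,E''(U_c)[\mathbf v,\mathbf v]=\frac{T_2}3. \tag{11}
$$

### 7.3 A uniform approximation

For $z\in\mathbb H$, put $x=(z-t_c)/(c_2h^{4/5})$, and define
$$
V(z)=U(z)+c_1h^{2/5}\big(y(x)-\sqrt x\big)\mathbf v,\qquad \lambda_h(z)=\big(|z-t_c|+h^{4/5}\big)^{1/4}.
$$
We have $s(z)-s_c=\sqrt{6(z-t_c)/T_2}+O(|z-t_c|)$. So, on bounded sets,
$$
V(z)=U(z)+O(h^{2/5}),\qquad V(z)=U_c+c_1h^{2/5}y(x)\mathbf v+O(|z-t_c|). \tag{12}
$$

**Proposition 9.** *As $h\to0$, uniformly for $\theta\in[0,\pi]$,*
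$$
\mathcal M_h(\theta):=\max_{|t_c|/2\le kh\le2|t_c|}\frac{|u_k-V(z_k)|}{\lambda_h(z_k)^2}\longrightarrow0 .
$$

*Proof.* The function $\mathcal M_h:[0,\pi]\to[0,\infty]$ is continuous, and $\mathcal M_h(0)\to0$ by Proposition 7. Suppose the assertion fails. Then, for any sufficiently small fixed $\rho>0$, there are sequences $h\to0$ and $\theta_h$ with $\mathcal M_h(\theta_h)=\rho$.

Let the maximum be attained at $k_h$. Proposition 7 and (12) force $z_{k_h}\to t_c$. Thus $\theta_h\to\pi$ and $\lambda:=\lambda_h(z_{k_h})\to0$.

*Rescaling.* Set
$$
f_j=\lambda^{-2}(u_{k_h+j}-U_c),\qquad \zeta_j=\lambda^{-4}(z_{k_h+j}-t_c).
$$
Along a subsequence, $h/\lambda^5\to\kappa\ge0$ and $\zeta_0\to\zeta_*$, where $|\zeta_*|+\kappa^{4/5}=1$. If $\lambda j\to\xi$, then $\zeta_j\to\zeta(\xi):=\zeta_*-\kappa\xi$.

Our assumption and (12) give $|f_j|\le C(1+\lambda|j|)^{1/2}$. On bounded ranges of $\lambda j$, the string equations therefore become
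$$
\lambda^{-2}\mathsf M(\Delta)f=\zeta_j\mathbf e-\tfrac12E''(U_c)[f,f]+O(\lambda^2). \tag{13}
$$

*Compactness.* Apply $\operatorname{adj}\mathsf M(\Delta)$ to (13). By (10), the sequence $q(\Delta)(\lambda^{-2}\Delta f)$ is bounded for $\lambda|j|\le2L$, for every fixed $L$.

The operator $q(\Delta)^{-1}$ is convolution with an exponentially decaying kernel. Cutting off $\lambda^{-2}\Delta f$ at $\lambda|j|=2L$ and inverting produces an error $O(\lambda^{-2}e^{-cL/\lambda})$ on $\lambda|j|\le L$. Hence $\lambda^{-2}\Delta f$ is bounded there.

Since $f$ is also bounded, it is locally uniformly Lipschitz in $\xi=\lambda j$. A subsequence converges locally uniformly. By (13), the limit lies in $\ker\mathsf M(0)$, so it has the form $\sigma(\xi)\mathbf v$.

Apply $\ell$ to (13) and pass to the limit in distributions. Using $\ell\mathsf M(0)=0$ and (11), we get
$$
c_0\sigma''=\sigma^2-6\zeta/T_2. \tag{14}
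$$

*Uniqueness.* By (12), $\lambda^{-2}(V(z_{k_h+j})-U_c)\to\sigma_*(\xi)\mathbf v$, where
$$
\sigma_*=c_1\kappa^{2/5}\,y\Big(\frac{\zeta}{c_2\kappa^{4/5}}\Big)\quad(\kappa>0),\qquad \sigma_*=c_1\sqrt{\zeta_*/c_2}\quad(\kappa=0).
$$
The function $\sigma_*$ also solves (14).

Put $d=\sigma-\sigma_*$ and $\Lambda=(|\zeta|+\kappa^{4/5})^{1/2}$. Then $\inf\Lambda>0$ and $|d|\,|\mathbf v|\le\rho\Lambda$, with equality at $\xi=0$. Also
$$
c_0d''=(2\sigma_*+d)\,d .
$$
Lemma 8 gives $\operatorname{Re}(e^{-i\varphi}\sigma_*)\ge c\Lambda$, with $c$ independent of $\rho,\kappa,\zeta_*$. Choosing $\rho\le c|\mathbf v|$ at the outset ensures that $\operatorname{Re}(e^{-i\varphi}(2\sigma_*+d))\ge c\Lambda$.

Both $d$ and $d'$ grow at most polynomially. Multiply the equation for $d$ by $e^{-i\varphi}\bar d\,e^{-\eta|\xi|}$, integrate by parts and take real parts:
$$
\int\big(c_0\cos\varphi\,|d'|^2+c\Lambda|d|^2\big)e^{-\eta|\xi|}\,d\xi\le c_0\eta\int|d|\,|d'|\,e^{-\eta|\xi|}\,d\xi .
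$$
For small $\eta>0$ this forces $d=0$, contradicting $|d(0)|\,|\mathbf v|=\rho$. ∎

### 7.4 Conclusion

Take $\varepsilon=t/N$. By Propositions 7 and 9, $u_{N+j}\to U(t)$ for $|j|\le r$, uniformly on compact subsets of $\mathbb H$. Lemma 1(c) gives $Z_N\ne0$ there for large $N$. It also gives $\mathcal F_N''\to F_0''$ uniformly, where near $t=0$ we use (8). Integrating twice proves the first assertion of Theorem B.

Let $\psi(s)=\Psi(\mathbf U(s),\dots,\mathbf U(s))$, so that $F_0''(t)=t^{-4}\psi(s(t))$. This is bounded near $t_c$, so $F_0$ and $F_0'$ are Lipschitz there. Comparing the terms of order $\sqrt{t-t_c}$ in the first identity of (9) gives $\psi'(s_c)=t_c^2/s_c$.

In the scaling of Theorem B, we have $h\sim|t_c|/N$. Proposition 9 and (12) give
$$
u_{N+j}=U_c+c_1h^{2/5}y(x)\mathbf v+o(h^{2/5})\qquad(|j|\le r),
$$
locally uniformly in $x$. By Lemma 1(c),
$$
\mathcal F_N''(t)-F_0''(t_c)=\frac{c_1h^{2/5}}{t_c^2s_c}\big(y(x)+o(1)\big).
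$$
Multiply by $N^2c_2^2(|t_c|/N)^{8/5}$. The limit is $c_1c_2^2\,y(x)/s_c=-\nu y(x)/3$. ∎

## References

1. M. Duits, N. Hayford, S.-Y. Lee, *The Ising model coupled to 2D gravity: genus zero partition function*, SIGMA 21 (2025), 079; arXiv:2405.03259.
2. M. Duits, N. Hayford, S.-Y. Lee, *The Ising model coupled to 2D gravity: critical partition function*, arXiv:2606.27125.
3. V. Kazakov, Phys. Lett. A 119 (1986), 140; D. Boulatov, V. Kazakov, Phys. Lett. B 186 (1987), 379.
4. M. Bousquet-Mélou, G. Schaeffer, *The degree distribution in bipartite planar maps: applications to the Ising model*, arXiv:math/0211070.
5. B. Eynard, *Large N expansion of the 2-matrix model*, JHEP 01 (2003), 051; L. Chekhov, B. Eynard, N. Orantin, *Free energy topological expansion for the 2-matrix model*, arXiv:math-ph/0603003.
6. A. Guionnet, *First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models*, Comm. Math. Phys. 244 (2004).
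7. É. Maurel-Segala, *High order expansion of matrix models and enumeration of maps*, arXiv:math/0608192; F. Parraud, K. Schnelli, *The free energy of matrix models*, arXiv:2310.12948.
8. A. Fokas, A. Its, A. Kitaev, Comm. Math. Phys. 147 (1992); M. Duits, A. Kuijlaars, Nonlinearity 19 (2006); P. Bleher, R. Gharakhloo, K. McLaughlin, *Phase diagram and topological expansion in the complex quartic random matrix model*, Comm. Pure Appl. Math. 77 (2024).
9. N. Joshi, A. Kitaev, *On Boutroux's tritronquée solutions of the first Painlevé equation*, Stud. Appl. Math. 107 (2001).
10. O. Costin, M. Huang, S. Tanveer, *Proof of the Dubrovin conjecture and analysis of the tritronquée solutions of $P_I$*, Duke Math. J. 163 (2014); arXiv:1209.1009.
11. M. L. Mehta, *A method of integration over matrix variables*, Comm. Math. Phys. 79 (1981).
12. A. Máté, P. Nevai, T. Zaslavsky, *Asymptotic expansions of ratios of coefficients of orthogonal polynomials with exponential weights*, Trans. Amer. Math. Soc. 287 (1985).
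13. P. Bleher, A. Its, *Asymptotics of the partition function of a random matrix model*, arXiv:math-ph/0409082.
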